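\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Psh}{\mathcal{P}_\Sigma}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\epi}{\underline{\pi}}
\DeclareMathOperator{\calg}{CAlg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ring}{Ring}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
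\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{example*}{Example}

\begin{document}

\title{Realising $\pi_\ast^eR$-algebras without obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Davies' theorem that a projective algebra over the nonequivariant homotopy groups of an ultra-commutative ring spectrum has a globally flat realisation, which is uniquely $\E_\infty$ in the \'etale case and has a $\G_\infty$-structure in the rational case. The $\E_\infty$-structure is obtained by solving the equation $x^2=x$, with no obstruction theory or cotangent complex. The $\G_\infty$-structure is given by a formula. Davies' definition of a $\G_\infty$-structure has no unit axiom, and we show by example that the rational statement is false if one is added.
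\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A multiplication which is commutative up to homotopy is usually refined to an $\E_\infty$-structure by showing that an infinite sequence of obstructions vanishes. For \'etale algebras one can hope to do less.

\begin{center}\emph{Can the realisation of an \'etale algebra be written down by generators and relations?}\end{center}

\begin{example*}
Let $B$ be an $\E_\infty$-ring. The derivative $2x-1$ of $x^2-x$ is a unit at every idempotent. The homotopy fibre of $x\mapsto x^2-x$ on $\Omega^\infty B$ is therefore discrete, and is the set of idempotents of $\pi_0B$. So one generator and one relation present the $\E_\infty$-ring $\mathbb{S}\times\mathbb{S}$.
\end{example*}

We will see that the same equation presents every realisation we need. Our setting is Schwede's global homotopy theory \cite{s}. For an ultra-commutative ring spectrum $R$, write $R_\ast=\pi_\ast^eR$. Following Davies \cite{d}, an $R$-module $M$ is \emph{globally flat} if the natural map
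\[\pi_\ast^GR\otimes_{R_\ast}\pi_\ast^eM\longrightarrow\pi_\ast^GM\]
is bijective for every $G$. Extending work of Baker--Richter \cite{br}, he states the following as \cite[Theorem A]{d}. It is proved below as Theorems~\ref{homotopy}, \ref{etale}, and~\ref{rational}.

\begin{theorema}
Let $R$ be an ultra-commutative ring spectrum and $S_\ast$ a graded commutative $R_\ast$-algebra which is projective as an $R_\ast$-module.
\begin{enumerate}
\item There is a globally flat homotopy commutative global $R$-algebra $S$ with an isomorphism of $R_\ast$-algebras $\pi_\ast^eS\cong S_\ast$. This pair is unique up to unique isomorphism in the homotopy category.
\item If $S_\ast$ is \'etale over $R_\ast$, then the space of lifts of $S$ to an $\E_\infty$-global $R$-algebra is contractible.
\item If $S_0$ is a $\Q$-algebra, then the multiplication of $S$ lifts to a $\G_\infty$-structure in the sense of \cite[Definition 7.3]{d}.
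\end{enumerate}
\end{theorema}

The choice of definition in part 3 matters. That definition asks for structure maps in positive arities only, so it does not force the power operations to preserve $1$. The $\G_\infty$-ring spectra of Schwede and Stahlhauer \cite{s,st} do satisfy this unit axiom. It is also needed to read part 3 as saying that $R\to S$ is a map of $\G_\infty$-$R$-algebras, as in the abstract of \cite{d}. This stronger reading is false.

\begin{theoremb}
For the family of all compact Lie groups, there is an ultra-commutative ring spectrum $R$ and a projective \'etale $R_\ast$-algebra $S_\ast=\Q$ such that the global Green functor $\epi_0S$ admits no structure of a global power functor. In particular, $S$ underlies no $\G_\infty$-ring spectrum in the sense of \cite{st}, and no ultra-commutative ring spectrum.
\end{theoremb}

Most of the work in Theorem~A lies in part 2. Davies compares global and nonequivariant endomorphism operads, and then applies Robinson's obstruction theory \cite{r}, the vanishing of $\Gamma$-homology \cite{rw}, and a spectral sequence of Goerss--Hopkins \cite{gh}. The later rigidity theorems of Hesselholt--Pstr\k{a}gowski \cite[Theorem 4.33]{hp}, Li \cite{li}, and Liang \cite{liang} use deformation theory and a vanishing cotangent complex. The closest earlier work is that of Ramzi \cite[Theorem B]{ramzi}, who shows that separable commutative algebras in the homotopy category of an additive symmetric monoidal $\infty$-category lift uniquely. He first builds an associative lift using the deformation theory of $\infty$-categories, and then makes it commutative.

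We use none of these results. Instead we reprove the $\E_\infty$ case of Ramzi's theorem in three steps. For a separable algebra $A$, homotopy ring maps $A\to B$ are idempotents for a convolution product. As in the example, they are therefore corepresented by an $\E_\infty$-algebra $T$. Finally, $A\to T$ is an equivalence, since this can be checked after passing to the homotopy category, where there is nothing to lift.

To our knowledge this existence proof is new, but it has familiar ingredients. Presentations of \'etale $\E_\infty$-algebras by equations with invertible Jacobian appear in \cite[Section B.1.1]{sag}. Additive presheaves are used to pass between homotopy theory and algebra in \cite{pv,hp}. The discreteness of mapping spaces out of a separable algebra is known; see \cite{ramzi} and compare \cite{rognes}. Our proof of part 1 condenses the standard argument of \cite{br} and \cite[Sections 4--5]{d}. For part 3 we use the cross effects of Eilenberg--Mac~Lane \cite{em} and the description of transfers by diagonal maps in \cite[Chapter II]{bmms}.

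\subsection*{Outline}
In \S\ref{background} we list the foundational facts that we use. The three parts of Theorem~A are proved in \S\ref{sechomotopy}, \S\ref{secetale}, and \S\ref{secrational}, and Theorem~B in \S\ref{secexample}.

\subsection*{Conventions}
\subsubsection*{Algebraic}
Graded rings obey the Koszul sign rule, and homomorphisms preserve degrees. An \'etale map is a finitely presented and formally \'etale map of graded commutative rings.

\subsubsection*{Categorical}
For a symmetric monoidal $\infty$-category $\C$, we write $\h\C$ for its homotopy category, $[-,-]$ for morphisms in $\h\C$, and $\calg(\C)$ for its $\E_\infty$-algebras. For $A,B\in\calg(\h\C)$, the set of algebra maps in $\h\C$ is $\Ring(A,B)$. The letters $\mu$ and $\eta$ denote multiplications and units. Formulas written with elements abbreviate equalities of morphisms in $\h\C$.

\subsubsection*{Global homotopical}
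As in \cite{d}, we fix a multiplicative global family, in which all groups $G$ lie. We also fix $R$, write $\otimes$ for the derived smash product of $R$-modules over $R$, and abbreviate $\pi_\ast^eM$ to $M_\ast$.

\section{Background}\label{background}

Let $\M$ be the $\infty$-category underlying the global model structure on $R$-modules \cite[Corollary 4.3.29]{s}. It is stable and presentably symmetric monoidal, with unit $R$. The functors $\pi_\ast^G$ preserve sums and jointly detect equivalences, and $M_n=[\Sigma^nR,M]$; see \cite[Theorem 4.4.3]{s}.

Strict algebras over an admissible $\Sigma$-cofibrant operad, in a symmetric monoidal model category with cofibrant unit, present the $\infty$-category of algebras in the underlying $\infty$-category \cite[Theorem 4.10]{haugseng}. Thus $\calg(\M)$ is the $\infty$-category of the $\E_\infty$-global $R$-algebras of \cite{d}.

Now let $\C$ be any additive, presentably symmetric monoidal $\infty$-category. We use three general facts.

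\paragraph{Algebras.} The $\infty$-category $\calg(\C)$ has all limits and colimits. Limits are computed in $\C$, the coproduct is $\otimes$, and there is a free algebra functor $\Sym$. A symmetric monoidal left adjoint induces an adjunction on $\E_\infty$-algebras, and likewise on commutative algebras in the homotopy categories. See \cite[Sections 3.1--3.2 and Remark 7.3.2.13]{ha}.

\paragraph{Idempotents.} An idempotent in $\h\C$ splits, and its image is its mapping telescope. If $E\in\calg(\C)$ and $\epsilon\in[\one,E]$ is idempotent, then the projection $E\to\epsilon E$ is an idempotent object among $E$-modules, and so is a map of $\E_\infty$-algebras \cite[Proposition 4.8.2.9]{ha}. By base change, a map $E\to B$ in $\calg(\C)$ has a contractible space of extensions over $\epsilon E$ if it sends $\epsilon$ to $1$, and has no extension otherwise.

\paragraph{Presheaves.} Let $\A$ be a small additive symmetric monoidal $\infty$-category whose tensor product is additive in each variable. Let $\Psh(\A)$ be the $\infty$-category of additive functors from $\A^{\mathrm{op}}$ to connective spectra. It is additive and presentably symmetric monoidal, with colimits computed objectwise, and the Yoneda embedding $\A\to\Psh(\A)$ is fully faithful and symmetric monoidal. An additive symmetric monoidal functor $\A\to\A'$ extends to a symmetric monoidal left adjoint $\Psh(\A)\to\Psh(\A')$, whose right adjoint is restriction. See \cite[Section C.1.5]{sag} and \cite[Proposition 4.8.1.10]{ha}.

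\section{Realising projective algebras up to homotopy}\label{sechomotopy}

Call an $R$-module \emph{projective} if it is a retract of a sum of modules $\Sigma^nR$. Projective modules include $R$ and are closed under $\otimes$.

\begin{prop}\label{projective}
Let $P$ and $M$ be $R$-modules, with $P$ projective.
\begin{enumerate}
\item The following natural maps are bijective:
\[[P,M]\longrightarrow\Hom_{R_\ast}(P_\ast,M_\ast),\qquad \pi_\ast^GM\otimes_{R_\ast}P_\ast\longrightarrow\pi_\ast^G(M\otimes P).\]
\item The functor $\pi_\ast^e$ is a symmetric monoidal equivalence from the homotopy category of projective $R$-modules to the category of projective graded $R_\ast$-modules.
\item The module $M$ is projective if and only if it is globally flat and $M_\ast$ is projective.
\end{enumerate}
\end{prop}

\begin{proof}
Part 1 holds for $P=\Sigma^nR$ and passes to sums and retracts. It shows that the functor in part 2 is fully faithful and symmetric monoidal. A projective $R_\ast$-module is the image of an idempotent on a free module. This idempotent lifts to an idempotent on a sum of shifts of $R$, whose image realises the given module. This proves part 2.

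The second map of part 1, with $M=R$, shows that projective modules are globally flat. Conversely, let $M$ be globally flat with $M_\ast$ projective. Parts 1 and 2 give a projective $P$ and a map $P\to M$ which is bijective on $\pi_\ast^e$. Both modules are globally flat, so this map is bijective on every $\pi_\ast^G$.
\end{proof}

\begin{theorem}\label{homotopy}
Part 1 of Theorem~A holds. Moreover, for every $B\in\calg(\h\M)$, the functor $\pi_\ast^e$ identifies $\Ring(S,B)$ with the set of $R_\ast$-algebra maps $S_\ast\to B_\ast$.
\end{theorem}

\begin{proof}
By Proposition~\ref{projective}(3), the globally flat realisations of $S_\ast$ are the projective ones. Existence and uniqueness follow because a symmetric monoidal equivalence induces an equivalence on commutative algebras. By Proposition~\ref{projective}(1), maps from $R$, $S$, and $S\otimes S$ to $B$ are the same as maps on $\pi_\ast^e$. Hence a map $S\to B$ is unital and multiplicative exactly when it is so on $\pi_\ast^e$.
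\end{proof}

\section{Realising \'etale algebras with $\E_\infty$-structures}\label{secetale}

By the \emph{space of lifts} of $S$ we mean the fibre over $S$ of the map $\calg(\M)^\simeq\to\calg(\h\M)^\simeq$ of maximal subgroupoids.

\begin{theorem}\label{etale}
If $S_\ast$ is projective and \'etale over $R_\ast$, then the space of lifts of $S$ is contractible. For every $B\in\calg(\M)$, the space $\Map_{\calg(\M)}(S,B)$ is equivalent, via $\pi_\ast^e$, to the set of $R_\ast$-algebra maps $S_\ast\to B_\ast$.
\end{theorem}

A lift includes an identification with $S$ in $\calg(\h\M)$. If this is forgotten, the theorem shows that the moduli space becomes the classifying space of the group of $R_\ast$-algebra automorphisms of $S_\ast$.

Until the proof of Theorem~\ref{etale}, let $\C$ be any additive, presentably symmetric monoidal $\infty$-category.

\begin{mydef}
An algebra $A\in\calg(\h\C)$ is \emph{separable} if there is an $e\in[\one,A\otimes A]$ with $\mu(e)=1$ and $(a\otimes1)e=(1\otimes a)e$.
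\end{mydef}

The second condition gives $xe=(\mu(x)\otimes1)e$ for $x$ in $A\otimes A$. Taking $x=e$ shows that $e$ is idempotent. Taking $x=\tau e$, where $\tau$ is the twist, gives $(\tau e)e=e$, and applying $\tau$ to this gives $\tau e=e$.

\begin{lemma}\label{maps}
If $A,B\in\calg(\C)$ and $A$ is separable in $\h\C$, then the map $\Map_{\calg(\C)}(A,B)\to\Ring(A,B)$ is an equivalence.
\end{lemma}

\begin{proof}
For $f\in\Ring(A,B)$, put $\bar f=\mu(\id\otimes f)\colon B\otimes A\to B$ and $e_f=(f\otimes\id)e$. Then $e_f$ is an idempotent of $B\otimes A$, and
\[\bar f(e_f)=1,\qquad (b\otimes a)e_f=(bf(a)\otimes1)e_f.\]
This has two consequences. First, $B\to e_f(B\otimes A)$ is an equivalence, with inverse the restriction of $\bar f$. Second, a map $g\in\Ring(A,B)$ equals $f$ if and only if $\bar g(e_f)=1$; to see ``if'', apply $\bar g$ to the second equation with $b=1$.

Now $\Map_{\calg(\C)}(A,B)$ is the space of $B$-algebra maps $B\otimes A\to B$. Its fibre over $f$ consists of the maps which send $e_f$ to $1$. This is the space of $B$-algebra maps from $e_f(B\otimes A)\simeq B$ to $B$, which is contractible.
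\end{proof}

We next generalise the example from the introduction. Let $C$ be an object of $\C$ with a map $\delta\colon C\to C\otimes C$ which is coassociative and cocommutative in $\h\C$. For $B\in\calg(\C)$, the convolution product $f\ast g=\mu(f\otimes g)\delta$ makes $[C,B]$ a commutative ring, possibly without unit. Write $\Idem_C(B)$ for its set of idempotents.

\begin{lemma}\label{idempotents}
The functor $\Idem_C$ on $\calg(\C)$, viewed as taking values in discrete spaces, is corepresentable.
\end{lemma}

\begin{proof}
Let $\iota\colon C\to\Sym C$ be the canonical map. Form the pushout in $\calg(\C)$ of the maps $\Sym C\to\Sym C$ and $\Sym C\to\one$ which extend $\iota\ast\iota-\iota$ and $0$. The space of maps from this pushout to $B$ is the fibre over $0$ of
\[\Phi\colon X\longrightarrow X,\quad f\longmapsto f\ast f-f,\qquad\text{where }X=\Map_\C(C,B).\]
The components of $X$ which $\Phi$ sends to the component of $0$ are the idempotents. It suffices to show that $\Phi$ is bijective on $\pi_n$, for $n\geq1$, at each idempotent $f$.

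The free homotopy classes of maps $S^n\to X$ form the convolution ring $[C,B^{S^n}]=\pi_0X\oplus\pi_n(X,0)$, and $\pi_n(X,f)$ is identified with the coset $f+\pi_n(X,0)$. The ideal $\pi_n(X,0)$ has square zero, because a product of two of its elements factors through the null diagonal $S^n\to S^n\wedge S^n$. For $g\in\pi_n(X,0)$ we therefore have
\[\Phi(f+g)=2f\ast g-g.\]
Since $f\ast f=f$, the map $g\mapsto2f\ast g-g$ is its own inverse.
\end{proof}

\begin{lemma}\label{corep}
If $A\in\calg(\h\C)$ is separable, then the functor $\Ring(A,-)$ on $\calg(\C)$ is corepresentable.
\end{lemma}

\begin{proof}
Define $\delta\colon A\to A\otimes A$ by $\delta(a)=(a\otimes1)e$. Then $\mu\delta=\id$. The map $\delta$ is multiplicative as $e^2=e$, and cocommutative as $\tau e=e$. Its two iterates send $a$ to $(a\otimes1\otimes1)e_{12}e_{13}$ and $(a\otimes1\otimes1)e_{12}e_{23}$, where the subscripts record the factors occupied by $e$. These agree, since multiplication by $e_{12}$ identifies the first two factors. So Lemma~\ref{idempotents} applies to $A$. It also applies to $A\otimes A$ with the product comultiplication, and to $\one$.

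There are two natural maps
\[\Idem_A(B)\rightrightarrows\Idem_{A\otimes A}(B),\qquad f\mapsto f\mu,\qquad f\mapsto\mu(f\otimes f).\]
The first preserves idempotents because $\delta$ is multiplicative, and the second because $B$ is commutative. Every multiplicative $f\colon A\to B$ is idempotent, as $f\ast f=f\mu\delta=f$. The equaliser of the two maps is thus the set of all multiplicative maps $A\to B$. This set has two natural maps to $\Idem_\one(B)$, given by $f\mapsto f\eta$ and $f\mapsto1$, and their equaliser is $\Ring(A,B)$. As $\calg(\C)$ has coequalisers, an equaliser of corepresentable functors is corepresentable.
\end{proof}

It remains to see that the corepresenting object is $A$ itself. We check this among additive presheaves, where connectivity is available.

\begin{prop}[{The $\E_\infty$ case of \cite[Theorem B]{ramzi}}]\label{lift}
The functor $\calg(\C)\to\calg(\h\C)$ restricts to an equivalence between the full subcategories of algebras which are separable in $\h\C$.
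\end{prop}

\begin{proof}
It is fully faithful by Lemma~\ref{maps}, so we must lift a separable $A\in\calg(\h\C)$. Let $\A\subseteq\C$ be the full subcategory of finite sums of the objects $A^{\otimes n}$, $n\geq0$. The functor $\A\to\h\A$ induces an adjunction
\[F\colon\Psh(\A)\rightleftarrows\Psh(\h\A)\colon U,\]
in which $F$ is symmetric monoidal and $U$ is restriction.

We claim that $F$ detects equivalences. By passing to cofibres, it is enough to show that $X\neq0$ implies $FX\neq0$. Choose $n$ least with $\pi_nX\neq0$. The presheaf of abelian groups $\pi_nX$ factors through $\h\A$, so the truncation $\tau_{\leq n}X=\Sigma^n\pi_nX$ has the form $UY$. The truncation map $X\to UY$ is nonzero, and hence so is its adjoint $FX\to Y$.

Regard $A$ as an object of $\Psh(\A)$. By Lemma~\ref{corep}, the functor $\Ring(A,-)$ is corepresented by some $T\in\calg(\Psh(\A))$, with universal element $j\in\Ring(A,T)$. For $B\in\calg(\Psh(\h\A))$, adjunction gives
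\[\Map_{\calg}(FT,B)\simeq\Map_{\calg}(T,UB)\simeq\Ring(A,UB)\cong\Ring(FA,B),\]
and the composite is precomposition with $Fj$.

On the other hand, $FA$ is the Yoneda image of a commutative algebra in the ordinary category $\h\A$, so it is already an $\E_\infty$-algebra. It is separable, so by Lemma~\ref{maps} it too corepresents $\Ring(FA,-)$, and $Fj$ lifts to a map of $\E_\infty$-algebras $FA\to FT$. This map induces an equivalence of corepresented functors, so it is an equivalence. By the claim, $j$ is an equivalence. Therefore $T$ lies in the full symmetric monoidal subcategory $\A$, and it is an $\E_\infty$-algebra in $\A\subseteq\C$ lifting $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{etale}]
Let $J$ be the kernel of $S_\ast\otimes_{R_\ast}S_\ast\to S_\ast$. As $S_\ast$ is \'etale, $J$ is finitely generated and $J=J^2$. Nakayama's lemma gives an $e\in1+J$ of degree zero with $eJ=0$.\footnote{Here is the graded argument. Let $x_1,\dots,x_r$ be homogeneous generators of $J$ and put $J_i=(x_i,\dots,x_r)$. Suppose $u\in1+J$ has degree zero and $uJ\subseteq J_i$, as is true for $u=1$ and $i=1$. Then $uJ=uJ^2\subseteq JJ_i$, so $(u-y)x_i\in J_{i+1}$ for some $y\in J$ of degree zero. Hence $(u-y)uJ\subseteq J_{i+1}$. Continue until $J_{r+1}=0$.}
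By Proposition~\ref{projective}(2), this $e$ makes $S$ separable in $\h\M$. Proposition~\ref{lift} with $\C=\M$ shows that the space of lifts is contractible. Lemma~\ref{maps} and Theorem~\ref{homotopy} compute the mapping spaces.
\end{proof}

\section{Realising rational algebras with $\G_\infty$-structures}\label{secrational}

Write $D_m\colon\h\M\to\h\M$ for the left derived functor of the $m$th symmetric power over $R$. This is the functor $\mathbb{L}\mathbb{P}^m_R$ of \cite[Definition 7.3]{d}, modelled by $\Sigma^\infty_+E_\gl\Sigma_m\wedge_{\Sigma_m}M^{\otimes m}$. We have $D_0M=R$ and $D_1M=M$, and there are natural maps
\[q_m\colon M^{\otimes m}\to D_mM,\qquad\alpha\colon D_iM\otimes D_jM\to D_{i+j}M,\qquad\beta\colon D_kD_lM\to D_{kl}M.\]
The map $q_m$ is $\Sigma_m$-invariant, $\alpha(q_i\otimes q_j)=q_{i+j}$, and $\beta q_kq_l^{\otimes k}=q_{kl}$. Moreover, $\alpha$ induces an isomorphism
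\begin{equation}\label{binomial}
\bigoplus_{i+j=m}D_iX\otimes D_jY\xrightarrow{\ \cong\ }D_m(X\oplus Y).
\end{equation}
These are the usual identities for strict symmetric powers, applied to positively cofibrant modules; see \cite[Section 5.4]{s} and \cite[Section 2]{st}. We need nothing else about $D_m$.

\begin{mydef}[{\cite[Definition 7.3]{d}}]\label{gn}
For $1\leq n\leq\infty$, a \emph{$\G_n$-structure} on an $R$-module $S$ consists of maps $h_m\colon D_mS\to S$ in $\h\M$, for integers $1\leq m\leq n$, such that
\[h_{i+j}\,\alpha=h_2\,q_2\,(h_i\otimes h_j),\qquad h_{kl}\,\beta=h_k\,D_k(h_l)\]
for all positive $i,j,k,l$ with $i+j\leq n$ and $kl\leq n$. If $S\in\calg(\h\M)$, the structure \emph{lifts the multiplication} when each $h_mq_m$ is the $m$-fold product $\mu_m$.
\end{mydef}

\begin{theorem}\label{rational}
Let $S\in\calg(\h\M)$ and $1\leq n\leq\infty$. If every integer $1\leq m\leq n$ is invertible in $S_0$, then the multiplication of $S$ lifts to a $\G_n$-structure.
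\end{theorem}

The case $n=\infty$ gives part 3 of Theorem~A. Projectivity plays no role here.

Let $E$ be one of the functors $D_m$, or $D_i\otimes D_j$ with $i+j=m$, or $D_kD_l$ with $kl=m$, all indices being positive. Let $q\colon M^{\otimes m}\to EM$ be $q_m$, $q_i\otimes q_j$, or $q_kq_l^{\otimes k}$, respectively. For an integer $r$, write $E(r)$ for $E$ applied to $r\cdot\id_M$.

\begin{lemma}\label{polarise}
The endomorphism $\sum_{r=0}^m(-1)^{m-r}\binom mrE(r)$ of $EM$ factors through $q$. For $E=D_m$, there is a natural map $t_m\colon D_mM\to M^{\otimes m}$ with $t_mq_m=\sum_{\sigma\in\Sigma_m}\sigma$.
\end{lemma}

\begin{proof}
Expand $E(X_1\oplus\dots\oplus X_m)$ by \eqref{binomial}, doing so first for $D_l$ and then for $D_k$ when $E=D_kD_l$. The result is a natural direct sum of terms of total degree $m$ in the $X_a$. A term which involves all $m$ variables has degree one in each. It is therefore the tensor product of the $X_a$ in some order, included by way of $q$. Call these the \emph{top terms}. For $E=D_m$ there is just one.

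Now take every $X_a$ to be $M$. Let $\Delta$ and $\nabla$ be the diagonal and fold maps of $M^{\oplus m}$. For $I\subseteq\{1,\dots,m\}$, let $p_I$ be the idempotent of $M^{\oplus m}$ projecting onto the summands in $I$, and put
\[\Theta=\sum_I(-1)^{m-|I|}E(p_I).\]
On a term which omits $X_a$, the contributions of $I$ and $I\cup\{a\}$ cancel for $a\notin I$. On a top term, $E(p_I)$ vanishes unless $I=\{1,\dots,m\}$. So $\Theta$ is the projection onto the top terms. On each top term $E(\nabla)$ restricts to $q$, so $E(\nabla)\Theta E(\Delta)$ factors through $q$. As $\nabla p_I\Delta=|I|$, this composite is the sum in the statement.

For $E=D_m$, let $t_m$ be $D_m(\Delta)$ followed by the projection onto the top term. If $\iota_a$ is the inclusion of the $a$th summand, then
\[D_m(\Delta)q_m=q_m\Delta^{\otimes m}=\sum_uq_m(\iota_{u(1)}\otimes\dots\otimes\iota_{u(m)}),\]
where $u$ runs over all self-maps of $\{1,\dots,m\}$. If $u$ has proper image $I$, its summand is fixed by $D_m(p_I)$ and so has no top component. The bijections $u$ contribute each permutation of $M^{\otimes m}$ once.
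\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
For $m\leq n$, multiplication by $m!$ is an automorphism of $S$. Say that $g\colon ES\to S$ has \emph{weight $m$} if $gE(r)=r^mg$ for all $r\geq0$. In that case
\[g\circ\sum_{r=0}^m(-1)^{m-r}\binom mrE(r)=\sum_{r=0}^m(-1)^{m-r}\binom mrr^m\,g=m!\,g.\]
By Lemma~\ref{polarise}, $gq=0$ then implies $g=0$. Thus \emph{a map of weight $m$ is determined by its composite with $q$}. Define
\[h_m=\frac1{m!}\,\mu_mt_m.\]
Commutativity of $S$ gives $h_mq_m=\mu_m$. Naturality of $t_m$ gives $t_mD_m(r)=r^mt_m$, so $h_m$ has weight $m$.

By naturality of $\alpha$ and $\beta$, the maps $h_{i+j}\alpha$ and $h_{kl}\beta$ have weights $i+j$ and $kl$. The map $h_2q_2(h_i\otimes h_j)=\mu(h_i\otimes h_j)$ has weight $i+j$ by bilinearity. The map $h_kD_k(h_l)$ has weight $kl$, since
\[h_k\,D_k(h_l)\,D_kD_l(r)=h_k\,D_k(r^l)\,D_k(h_l)=r^{kl}\,h_k\,D_k(h_l).\]
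After composing with $q$, both sides of the first equation in Definition~\ref{gn} become $\mu_{i+j}$, and both sides of the second become $\mu_{kl}$. Hence both equations hold.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 7.4]{d} identifies $[D_2S,S]$ with $\Hom_{R_\ast}((S_\ast^{\otimes2})_{\Sigma_2},S_\ast)$. For $S=R$ these groups are $\pi_0^{\Sigma_2}R$ and $\pi_0^eR$, which can differ even rationally. The weight condition replaces that step. It also shows that our structure need not be unital. The associated square satisfies $4P^2(1)=P^2(2)=2P^2(1)+\tr_e^{\Sigma_2}(1)$, so that $P^2(1)=\frac12\tr_e^{\Sigma_2}(1)$.
\end{remark}

\section{An example without power operations}\label{secexample}

In this section the global family consists of all compact Lie groups. A $\G_\infty$-ring spectrum in the sense of \cite{st} is an algebra over the full derived symmetric algebra monad, including arity zero. Its $\epi_0$ is a global power functor \cite[Section 2.1]{st}. Of the axioms for these \cite[Definition 5.1.6]{s}, we use only
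\begin{equation}\label{power}
P^2(1)=1,\qquad P^2\circ\tr_H^G=\tr_{\Sigma_2\wr H}^{\Sigma_2\wr G}\circ P^2.
\end{equation}

\begin{prop}\label{anygreen}
Let $M$ be a global Green functor such that $M(e)$ is a $\Q$-algebra. There is an ultra-commutative ring spectrum $R$ such that $S_\ast=M(e)$ is a direct factor of the ring $R_\ast$, and its globally flat realisation has $\epi_0S\cong M$ as global Green functors.
\end{prop}

\begin{proof}
We use the global power functor $\exp(M)$ of \cite[Section 5.2]{s}. Its value at $G$ consists of the sequences $y_m\in M(\Sigma_m\wr G)$ such that $y_0=1$ and $y_{i+j}$ restricts to $y_i\times y_j$. Products and restrictions are formed termwise, and $c(y)=y_1$ defines a map of global Green functors $c\colon\exp(M)\to M$. By \cite[Theorem 5.4.14]{s}, there is an ultra-commutative ring spectrum $R$ with $\epi_\ast R=\exp(M)$ concentrated in degree zero.

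For $x\in M(G)$, put
\[s(x)_m=\frac1{m!}\,\tr_{G^m}^{\Sigma_m\wr G}(x\times\dots\times x).\]
The double coset formula for $s(x)_{i+j}$ has $\binom{i+j}{i}$ equal terms, and shows that $s(x)\in\exp(M)(G)$. Clearly $cs=\id$. Let $\epsilon=s(1)\in\exp(M)(e)$. Since $y_m$ restricts to $y_1\times\dots\times y_1$ on $G^m$, Frobenius reciprocity gives $\epsilon\cdot y=s(c(y))$ for every $y\in\exp(M)(G)$. Hence $\epsilon$ is idempotent and $c$ maps $\epsilon\cdot\exp(M)$ isomorphically onto $M$. Thus $S_\ast=\epsilon R_\ast$, and global flatness gives $\epi_0S\cong\epsilon\cdot\exp(M)\cong M$.
\end{proof}

A direct factor is projective and \'etale, so it remains to find an $M$ with $M(e)=\Q$ and no power operations. We arrange that its geometric value vanishes at $C_3$ but not at $\Sigma_3$. This is incompatible with geometric norms as in \cite{bdl}; here we verify the contradiction directly.

\begin{proof}[Proof of Theorem~B]
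Let $\mathbb{A}_\Q=\Q\otimes\epi_0\mathbb{S}$ be the rational Burnside ring global functor. Counting fixed points defines a ring map $\phi\colon\mathbb{A}_\Q(\Sigma_3)\to\Q$ which kills transfers from proper subgroups. Consider the ideals
\[J(G)=\{x\in\mathbb{A}_\Q(G)\mid\phi(\gamma^\ast x)=0\text{ for all }\gamma\colon\Sigma_3\to G\}.\]
Every natural operation $\pi_0^G\to\pi_0^{\Sigma_3}$ is an integral combination of operations $\tr_L^{\Sigma_3}\gamma^\ast$, with $L\leq\Sigma_3$ and $\gamma\colon L\to G$; see \cite[Theorem 4.2.6]{s}. So $\phi$ vanishes on the image of $J(G)$ under every such operation, and $J$ is a global subfunctor. The quotient $M=\mathbb{A}_\Q/J$ is a global Green functor with $M(e)=\Q$, and $\phi$ descends to $M(\Sigma_3)$.

Every homomorphism $\Sigma_3\to C_3$ is trivial, so $1=\tr_e^{C_3}(\frac13)$ in $M(C_3)$. If $M$ were a global power functor, then \eqref{power} would give
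\[1=P^2(1)=\tr_{\Sigma_2}^{\Sigma_2\wr C_3}P^2(\tfrac13).\]
The swap and the elements $(g,g^{-1})$ generate a copy of $\Sigma_3$ in $\Sigma_2\wr C_3$. Restrict the equation to this subgroup. By the double coset formula, $1\in M(\Sigma_3)$ is then a sum of transfers from subgroups of order at most two. Applying $\phi$ gives $1=0$ in $\Q$, a contradiction. Proposition~\ref{anygreen} applied to $M$ finishes the proof.
\end{proof}

\end{document}
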